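\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent{\bf Proof:~~}}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}

\title{A Short Proof of the $2-\frac1n$ Lower Bound on Truthfulness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mu'alem and Schapira that no
truthful-in-expectation mechanism for scheduling $n$ unrelated machines has an
approximation ratio below $2-\frac1n$. The proof is a chain of three
inequalities about a single machine. It uses the approximation guarantee on one
instance only, and it does not need to estimate the probability that a task is
sent to a very slow machine.

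We then apply the same argument to Bayesian Incentive Compatible mechanisms. It
recovers Mu'alem and Schapira's bound of $1.2$, also for randomized mechanisms,
and gives a bound that tends to $2$ as $n$ grows.
\end{abstract}

\section{Introduction}

\subsection{Inapproximability Issues in Truthful Scheduling}

\emph{Algorithmic Mechanism Design}~\cite{NR} studies optimization problems
whose input is held by selfish players. A mechanism asks the players for their
data, picks an outcome, and uses payments to make honest answers worthwhile.
When the goal is to minimize the \emph{sum} of the players' costs, the VCG
mechanism does this with no loss. When the goal is to minimize the
\emph{largest} cost, honesty has a price, even with unlimited computing power.

The standard example is \emph{scheduling with unrelated machines}. Each of $n$
machines privately knows how long it needs for each task, and the schedule
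should finish as early as possible. Nisan and Ronen~\cite{NR} showed that a
truthful deterministic mechanism must lose a factor of $2$, and that for two
machines randomization does better. Mu'alem and Schapira~\cite{MS} proved the
first limit on randomization: a factor of $2-\frac1n$ is unavoidable, even if
truthfulness is required only in expectation.

\subsection{Our Results}

We give a simpler proof of this theorem (Theorem~\ref{thm:main}). Its idea is
the following.

\begin{quote}
Offer $n-1$ unit tasks to $n$ idle machines. Some machine gets at least
$1-\frac1n$ of them in expectation. If that machine announces a unit of work
that only it can do, a truthful mechanism still gives it the same share, for a
load of $2-\frac1n$. Yet the other $n-1$ machines could have done one task each.
\end{quote}

The obstacle is that costs are finite, so there is no work that \emph{only} one
machine can do. The mechanism may move that work elsewhere with a tiny
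probability, and weak monotonicity magnifies this probability by a factor of
$\frac1\epsilon$. The proof in~\cite{MS} therefore splits into cases according
to the behaviour of the mechanism on a first instance. It derives from the
approximation guarantee that the probability is at most $\epsilon^2$, and it
carries the resulting error through a separate lemma to a second instance.

We remove this part of the argument. We count a misplaced task as
$\frac1\epsilon$ ordinary tasks. The resulting count is exactly the quantity
that weak monotonicity controls, and it bounds the makespan from below in
\emph{every} allocation. There is then no probability to estimate and no error
term to carry, and the mechanism may perform arbitrarily badly on the first
instance.

The theorem does not restrict the number of tasks. Our instances have $2n-1$
tasks, while those of~\cite{MS} have $n+1$. For completeness,
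Appendix~\ref{app} shows the extra estimate that brings the number down to $n+1$.

The same count gives a Bayesian lower bound (Theorem~\ref{thm:bayes}) that is
at least $1.2$ for every $n\ge2$ and is $2-O(\frac{\log n}{n})$ for large $n$.

\subsection{Related Work}

\paragraph{The bound $2-\frac1n$.}
Our two cost functions are those of Mu'alem and Schapira~\cite{MS}, with the
shared task repeated and with a different large cost. They start with every
machine busy and make one of them idle. We go in the opposite direction. That
direction is due to Christodoulou, Koutsoupias and Kov\'acs~\cite{CKK10}, who
proved the bound $2-\frac1n$ for fractional mechanisms using one divisible
shared task, and noted that it carries over to randomized mechanisms. Our $n-1$
shared tasks are an integral version of theirs. Their proof also estimates how
much of a private task can leave its owner, and tracks this error. Our
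contribution is the count that makes the estimate unnecessary. Weak monotonicity
comes from Bikhchandani et al.~\cite{BCL} and, for randomized mechanisms, from
Lavi and Swamy~\cite{LS}.

\paragraph{Stronger bounds.}
The optimal deterministic ratio is $n$~\cite{CKK23}. For truthfulness in
expectation, Lu and Yu~\cite{LY} achieve $\frac{n+5}{2}$. Recently Anastasiadis
et al.~\cite{ACKKS} and Wang, Xu and Zhang~\cite{WXZ} proved a lower bound of
$\frac{n+1}{2}$; see also Li~\cite{Li}. This bound implies
Theorem~\ref{thm:main} and is stronger for $n\ge3$. Its proofs are much longer,
and rest on limits of padded mechanisms and on Laplace transforms.

\paragraph{Bayesian settings.}
The bound $1.2$ of~\cite{MS} is for deterministic mechanisms.
Mu'alem~\cite{Mu} recently proved a bound of $\frac43$ for randomized
mechanisms on two machines. Her calculation lets a large cost absorb the
probability of a misplaced task, and in this respect it is the closest
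precedent for our count. Her bound is better than ours for $n=2$. For $n\ge4$
ours exceeds $\frac43$, and we know of no earlier Bayesian bound that does.

\subsection{Open Questions}
\begin{itemize}
\item Does the bound $\frac{n+1}{2}$, or any bound that grows with $n$, have a
proof of comparable length?
\item Can the Bayesian lower bound be pushed above $2$?
\end{itemize}

\subsection{The Organization of the Paper}
Section~\ref{sec:prelim} fixes the notions of truthfulness. In
Section~\ref{sec:lower} we define the scheduling problem, prove the bound
$2-\frac1n$, and then treat the Bayesian setting.

\section{Preliminaries}\label{sec:prelim}

There are $n\ge2$ players and a finite set $A$ of alternatives. Player $i$ has a
private cost function $v_i:A\to\mathbb{R}_+$. Given reports
$v=(v_1,\ldots,v_n)$, a \emph{mechanism} draws an alternative $f(v)$ and pays
$p_i(v)$ to each player $i$. Both may be random, and expected payments are
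finite. The mechanism is \emph{truthful-in-expectation} if, for all $i$, $v$
and $v'_i$,
\begin{equation}\label{eq:tie}
\E\big[p_i(v)-v_i(f(v))\big]\ \ge\
\E\big[p_i(v'_i,v_{-i})-v_i(f(v'_i,v_{-i}))\big].
\end{equation}
A \emph{universally truthful} mechanism is a fixed distribution over
deterministic mechanisms that satisfy~(\ref{eq:tie}), so it is in particular
truthful-in-expectation. The \emph{approximation ratio} is the supremum, over
instances with positive optimum, of the expected objective value divided by the
optimum.

In the Bayesian setting the cost functions are drawn independently from known
distributions. A mechanism is \emph{Bayesian Incentive Compatible}
if~(\ref{eq:tie}) holds for all possible $v_i$ and $v'_i$ when the expectations
are also taken over $v_{-i}$. Its approximation ratio is the expected objective
value divided by the expected optimum.

\section{Lower Bounds for the Scheduling Problem}\label{sec:lower}

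\subsection{The Setting}

The players are $n$ machines. An alternative is an allocation
$a=(a_1,\ldots,a_n)$, that is, a partition of $m$ tasks among the machines.
Machine $i$ needs time $v_i(t)\ge0$ for task $t$, and its cost is its
\emph{load} $v_i(a)=\sum_{t\in a_i}v_i(t)$. The objective is to minimize the
\emph{makespan} $\max_i v_i(a)$.

\subsection{A Lower Bound for Mechanisms that are Truthful-in-Expectation}

As in~\cite{MS}, truthfulness enters only through the following property.

\begin{definition}
A mechanism is \emph{weakly monotone in the extended sense} if, for all $i$,
$v$ and $v'_i$, the distributions $P$ of $f(v)$ and $Q$ of $f(v'_i,v_{-i})$
satisfy
\[
\E_Q[v_i(a)-v'_i(a)]\ \ge\ \E_P[v_i(a)-v'_i(a)].
\]
\end{definition}

\begin{lemma}[Lavi and Swamy~\cite{LS}]\label{lem:wmon}
Truthfulness in expectation implies weak monotonicity in the extended sense.
\end{lemma}

\begin{proof}
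Let $\pi$ and $\pi'$ be the expected payments to $i$ for the reports $v_i$ and
$v'_i$. By~(\ref{eq:tie}), $\pi-\E_P[v_i]\ge\pi'-\E_Q[v_i]$ and
$\pi'-\E_Q[v'_i]\ge\pi-\E_P[v'_i]$. Add the two inequalities.
\end{proof}

\begin{theorem}[Mu'alem and Schapira~\cite{MS}]\label{thm:main}
Every mechanism for $n$ unrelated machines that is weakly monotone in the
extended sense has approximation ratio at least $2-\frac1n$. In particular,
this holds for truthful-in-expectation and for universally truthful mechanisms.
\end{theorem}

\begin{proof}
Fix $\epsilon>0$ and let $L=n+\frac1\epsilon$. There are $n-1$ \emph{shared}
tasks, and each machine $i$ has one \emph{private} task, called task $i$.
Machine $i$ is either \emph{idle} or \emph{busy}, with the following costs:
\[
\begin{array}{l|ccc}
 & \mbox{task } i & \mbox{each shared task} & \mbox{each other private task}\\
\hline
\mbox{idle, } v_i & 0 & 1+\epsilon & L\\
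\mbox{busy, } v'_i & 1 & 1 & L
\end{array}
\]
For an allocation $a$, let $Z_i(a)$ be the number of shared tasks in $a_i$,
plus $\frac1\epsilon$ if task $i$ is not in $a_i$. Subtracting the two rows gives
\begin{equation}\label{eq:Z}
v_i(a)-v'_i(a)=\epsilon Z_i(a)-1 .
\end{equation}

Let $P$ be the mechanism's distribution over allocations when all machines are
idle. Since $\sum_i Z_i\ge n-1$, some machine $r$ has $\E_P[Z_r]\ge1-\frac1n$.
Let $\I$ be the instance in which only $r$ is busy, and let $Q$ be the
distribution on $\I$. By weak monotonicity and~(\ref{eq:Z}),
$\E_Q[Z_r]\ge\E_P[Z_r]$.

Every allocation has makespan at least $1+Z_r$ on $\I$. Indeed, if $r$ holds its
private task, then its own load is at least $1+Z_r$. If another machine holds
it, that machine's load is at least $L=1+(n-1)+\frac1\epsilon\ge1+Z_r$. Hence
\[
\E_Q[\mbox{makespan}]\ \ge\ 1+\E_Q[Z_r]\ \ge\ 1+\E_P[Z_r]\ \ge\ 2-\frac1n .
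\]
The optimum of $\I$ is at most $1+\epsilon$: leave each private task with its
owner, and give one shared task to each of the $n-1$ idle machines. So the ratio
is at least $(2-\frac1n)/(1+\epsilon)$ for every $\epsilon>0$.
\end{proof}

\subsection{A Lower Bound for Bayesian Incentive Compatible Mechanisms}

We now let each machine be busy at random. One shared task suffices.

\begin{theorem}\label{thm:bayes}
For all $0<q<1$ and $\epsilon>0$ there is a product distribution, with $n$
machines and $n+1$ tasks, on which every Bayesian Incentive Compatible
mechanism, deterministic or randomized, has approximation ratio at least
\[
\frac{1}{1+\epsilon}\cdot\frac{1+q}{1+q^n}.
\]
\end{theorem}

\begin{proof}
Use the costs and counts $Z_i$ above, with one shared task and
$L=2+\frac n\epsilon$. Identity~(\ref{eq:Z}) still holds. Each machine is busy
independently with probability $q$, and $B$ is the set of busy machines. The
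proof of Lemma~\ref{lem:wmon}, with expectations also over the other machines,
together with~(\ref{eq:Z}) gives $\E[Z_i\mid i\in B]\ge\E[Z_i\mid i\notin B]$.
Thus $\E[Z_i\mid i\in B]\ge\E[Z_i]$, and
\[
\E\Big[\sum_{i\in B}Z_i\Big]\ =\ q\sum_i\E[Z_i\mid i\in B]\ \ge\
q\,\E\Big[\sum_i Z_i\Big]\ \ge\ q .
\]
The makespan is always at least $1+\sum_{i\in B}Z_i$. If a private task is
misplaced, this holds because $L\ge1+\sum_iZ_i$. Otherwise, the machine holding
the shared task has load $2$ if it is busy, in which case the sum is $1$, and
load $1+\epsilon$ if it is idle, in which case the sum is $0$. So the expected
makespan is at least $1+q$.

The optimum is at most $1+\epsilon$ when some machine is idle, and at most $2$
when none is. Its expectation is therefore at most $(1+\epsilon)(1+q^n)$.
\end{proof}

Let $\epsilon\to0$. For $q=\frac12$ the bound is $1.2$ when $n=2$, it is
$\frac43$ when $n=3$, and it increases with $n$. For $q=1-\frac{\ln n}{n}$ we
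have $q^n\le\frac1n$, and the bound is at least
$(2-\frac{\ln n}{n})(1-\frac1n)\ge2-\frac{2+\ln n}{n}$.

\appendix
\section{Appendix}
\subsection{The Lower Bound with $n+1$ Tasks}\label{app}

Nothing above depends on this appendix. It rewrites the route of~\cite{MS} in
terms of the counts $Z_i$, and it contains the estimate that the proof of
Theorem~\ref{thm:main} avoids.

Take one shared task, $0<\epsilon\le1$ and $L=4/\epsilon^2$. Suppose that a
mechanism, weakly monotone in the extended sense, has ratio $\rho\le2$ on
instances with $n+1$ tasks. Let $Q$ be its distribution when all machines are
busy. The optimum is then at most $2$, so the expected makespan is at most $4$.
By Markov's inequality, some private task is misplaced with probability at most
$4/L=\epsilon^2$. Hence $\sum_i\E_Q[Z_i]\le1+n\epsilon$, and some machine $r$
has $\E_Q[Z_r]\le\frac1n+\epsilon$.

Let $P$ be the distribution when only $r$ is idle. Weak monotonicity
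and~(\ref{eq:Z}) give $\E_P[Z_r]\le\E_Q[Z_r]$. On this instance the makespan is
at least $2-Z_r$. Indeed, if $r$ holds the shared task, then both $Z_r$ and the
makespan are at least $1$. If a busy machine holds it, then either that machine
has load at least $2$, or its private task is misplaced at cost $L\ge2$. The
optimum is at most $1+\epsilon$, so
$\rho\ge(2-\frac1n-\epsilon)/(1+\epsilon)$. Letting $\epsilon\to0$ gives
$\rho\ge2-\frac1n$.

\end{document}
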